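\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{The tau--rho region of extreme value copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall's $\tau$ and Spearman's $\rho$ of a bivariate extreme value copula are
functionals of its Pickands function. We determine all the pairs $(\tau,\rho)$
that occur. The lower boundary of this region was found by Mroz and
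Trutschnig, who left the upper boundary open. We show that each point of the
upper boundary comes from exactly one Pickands function, which solves an
explicit differential equation. We also show that the Hutchinson--Lai
inequality $\rho\le3\tau/2$, published as a theorem for these copulas in 2003,
is false. It holds for every polynomial Pickands function of degree at most
nine and fails in degree ten. A correct version is
$\rho\le3\tau/2+3\tau^2/16$, where $3/16$ cannot be lowered. Finally, we prove
the other Hutchinson--Lai upper bound, $\rho\le2\tau-\tau^2$, and identify the
pairs reached by polynomial models.
\end{abstract}

\section{Introduction}

Put $V(t)=t\vee(1-t)$ and $p(t)=t(1-t)$. A Pickands function is a map $A$ on
$[0,1]$ subject to two requirements:
\begin{enumerate}
\item \textit{Range}: $V\le A\le1$.
\item \textit{Shape}: $A$ is convex.
\end{enumerate}
We write $\cA$ for the set of these maps. The bivariate extreme value copulas
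are the functions $C_A(u_1,u_2)=(u_1u_2)^{A(\log u_2/\log u_1u_2)}$,
$A\in\cA$. Kendall's tau and Spearman's rho of $C_A$ are
\begin{equation}\label{eq:def}
\tau(A)=\int_0^1\frac{p(t)}{A(t)}\dd A'(t),\qquad
\rho(A)=12\int_0^1\frac{\mathrm{d}t}{\{1+A(t)\}^2}-3,
\end{equation}
where $A'$ is the right derivative, see Ghoudi \textit{et al.}~\cite{GKR} and
H\"urlimann~\cite{Hu}. Our object is the region
\[
\Omega=\{(\tau(A),\rho(A)):A\in\cA\}.
\]
It tells which pairs of rank correlations an extreme value model can
reproduce.

For the class of all copulas, the corresponding region was found by Schreyer
\textit{et al.}~\cite{SPT}. Other pairs of coefficients have recently been
treated in that class by Ansari and Rockel~\cite{AR} and Ansari \textit{et
al.}~\cite{ARS}. Under positive dependence the subject goes back to Hutchinson
and Lai~\cite{HL}, who conjectured that
\begin{equation}\label{eq:HL}
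-1+\sqrt{1+3\tau}\le\rho\le(3\tau/2)\wedge(2\tau-\tau^2)
\end{equation}
whenever each variable is stochastically increasing in the other. In that
generality the bound $3\tau/2$ fails, see Nelsen~\cite{Ne}, and so does the
lower bound, see Munroe \textit{et al.}~\cite{MRG}.

For extreme value copulas, \eqref{eq:HL} is stated as a theorem by
H\"urlimann~\cite{Hu}, with a variational argument. Mroz and
Trutschnig~\cite{MT} questioned a compactness step in that argument and
obtained the sharp lower bound $\rho\ge3\tau/(2+\tau)$ by another method. They
conjectured that the upper bound in \eqref{eq:HL} is not sharp either, and
left open the problem of finding the best one. We solve this problem. The
upper bound in \eqref{eq:HL} is indeed too large for most values of $\tau$,
but near independence it is too small. For instance,
\begin{equation}\label{eq:counter}
A(t)=1-\frac{4-21x^6+45x^8-28x^{10}}{400},\qquad x=1-2t,
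\end{equation}
is a Pickands function with $\rho(A)>3\tau(A)/2$. This is verified in
Section~\ref{sec:poly}.

Our polynomial results use an idea of Guillotte and Perron~\cite{GP}. They specify
$A$ through $h=A''$, which only has to be nonnegative and to satisfy two
linear inequalities, and they secure nonnegativity either by squares or by
Bernstein coefficients. Here squares produce \eqref{eq:counter} and the exact
behaviour of $\Omega$ at the origin. The lower bound has a remainder term that can be
written with the partial moments of $h$, and the Bernstein model fills the interior.
For the upper boundary we drop the sign condition on
$h$, solve the relaxed problem by a convexity argument, and then check that
the solution has $h\ge0$.

Section~\ref{sec:prelim} collects the facts taken from \cite{GP} and some
integral identities. In Section~\ref{sec:poly}, the inequality
$\rho\le3\tau/2$ is reduced to the sign of a quadratic form, and we find the
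first degree in which it fails. Section~\ref{sec:char} contains the main
result, Theorem~\ref{thm:main}, which describes $\Omega$ and its extremal
functions. In Section~\ref{sec:quality} the upper boundary is compared with
\eqref{eq:HL} and expanded at both ends. Section~\ref{sec:conclusion} has some
comments, and one numerical estimate is deferred to the Appendix.

\section{Pickands functions}\label{sec:prelim}

Integrals without limits are over $[0,1]$, with respect to Lebesgue measure.
Throughout, $x$ stands for $1-2t$, so that $p=(1-x^2)/4$. A function $f$ is
called symmetric if $f(t)=f(1-t)$. For Lipschitz $f$ we put
\[
\bar f=\int f,\qquad \Var(f)=\int(f-\bar f)^2,\qquad \cE(f)=\int p\,f'^2 .
\]

\subsection{The polynomial models}

Let $B_m(A)(t)=\sum_{j=0}^mA(j/m)\binom mjt^j(1-t)^{m-j}$. The next statement
is contained in Theorem~3.1, Proposition~4.2 and Theorem~5.1 of \cite{GP},
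together with the classical uniform convergence of Bernstein polynomials.

\begin{proposition}[Guillotte and Perron]\label{prop:GP}\leavevmode
\begin{enumerate}
\item[(i)] If $h\ge0$, $\int wh(w)\dd w\le1$ and $\int(1-w)h(w)\dd w\le1$, then
\[
A(t)=1-\int\bigl[\{(1-t)w\}\wedge\{t(1-w)\}\bigr]h(w)\dd w,
\]
which is the solution of $A''=h$, $A(0)=A(1)=1$, belongs to $\cA$. Every
$A\in\cA$ with absolutely continuous derivative arises in this way.
\item[(ii)] If $A\in\cA$ and $m\ge1$, then $B_m(A)\in\cA$ and $B_m(A)\ge A$.
Moreover, $B_m(A)\to A$ uniformly.
\end{enumerate}
\end{proposition}

The polynomials $B_m(A)$, $A\in\cA$, $m\ge1$, form the \emph{Bernstein
submodel}. For any $A\in\cA$ we also define
\[
M_0=1-A+tA',\qquad M_1=1-A-(1-t)A'.
\]
Both take values in $[0,1]$, by convexity and because $|A'|\le1$ and $A\ge V$.
In the setting of (i) they are the partial moments used in \cite{GP}:
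\begin{equation}\label{eq:moments}
M_0(t)=\int_0^twh(w)\dd w,\qquad M_1(t)=\int_t^1(1-w)h(w)\dd w .
\end{equation}

\subsection{Integral identities}

With $A$ we associate
\[
v=-\log A\in[0,\log2],\qquad F=t-pv'.
\]
When $(U_1,U_2)$ has copula $C_A$ and uniform margins, $F$ is the distribution
function of $\log U_2/\log U_1U_2$, see \cite{GKR}. Recovering $A$ from $F$ by
integration is the basis of the estimator of Cap\'era\`a \textit{et
al.}~\cite{CFG}.

Let $R(y)=12(1+e^{-y})^{-2}-3$ for $0\le y\le\log2$, and let $k=R''/R'$. With
$z=e^{-y}\in[1/2,1]$, we have
\begin{equation}\label{eq:R}
R'=\frac{24z}{(1+z)^3}\in\Bigl[3,\frac{32}9\Bigr],\qquad
k=\frac{2z-1}{1+z}\in\Bigl[0,\frac12\Bigr],\qquad
k'=\frac{-3z}{(1+z)^2}\in\Bigl[-\frac34,-\frac23\Bigr].
\end{equation}
Hence $k'+k^2<0$, and $R'''=(k'+k^2)R'$ lies in $(-3,0)$. Since $R(0)=0$,
$R'(0)=3$ and $R''(0)=3/2$, it follows that
\begin{equation}\label{eq:taylor}
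0\le R''\le\tfrac32,\qquad
3y+\tfrac34y^2-\tfrac12y^3\le R(y)\le3y+\tfrac34y^2 .
\end{equation}

\begin{proposition}\label{prop:id}
For $A\in\cA$,
\begin{align}
\tau(A)&=\cE(v)+2\bar v,&\rho(A)&=\int R(v),\label{eq:energy}\\
\tau(A)&=1-\int\frac{F(1-F)}p=\int\frac{(1-M_0)M_1}{A^2},&
\rho(A)&=6\int\frac{M_1}{(1+A)^2}.\label{eq:other}
\end{align}
\end{proposition}

\begin{proof}
Two integrations by parts in \eqref{eq:def} give
$\tau=-\int(p/A)'A'=\int(pv'^2+p'v')=\cE(v)+2\bar v$. The formula for $\rho$
in \eqref{eq:energy} restates \eqref{eq:def}. For \eqref{eq:other}, integrate
the identities
\begin{gather*}
\frac{F(1-F)}p=1-p'v'-pv'^2,\qquad
\frac{(1-M_0)M_1}{A^2}=\Bigl(\frac tA\Bigr)'-\frac{F(1-F)}p,\\
\frac{M_1}{(1+A)^2}=\frac2{(1+A)^2}+\Bigl(\frac{1-t}{1+A}\Bigr)'.\qedhere
\end{gather*}
\end{proof}

Uniform convergence in $\cA$ entails bounded almost everywhere convergence of
the derivatives. Thus $\tau$ and $\rho$ are continuous on $\cA$. Let
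$\cL\supset\cA$ be the set of Lipschitz functions $A$ with $V\le A\le1$,
convex or not. We extend $\tau$ and $\rho$ to $\cL$ by \eqref{eq:energy}. On
$\cL$ the functional $\rho$ is convex and strictly decreasing for the
pointwise order, with $\rho(1)=0$ and $\rho(V)=1$.

\subsection{Legendre expansions}

The shifted Legendre polynomials $P_j$ satisfy $-(pP_j')'=j(j+1)P_j$,
$P_j(1)=1$ and $P_j(0)=(-1)^j$. They are therefore orthogonal for $\cE$ as
well as in $L^2$. If a Lipschitz function has the expansion $f=\sum f_jP_j$,
then Parseval's identity and Bessel's inequality give
\begin{equation}\label{eq:legendre}
\int f^2=\sum_{j\ge0}\frac{f_j^2}{2j+1},\qquad
\cE(f)\ge\sum_{j\ge0}\frac{j(j+1)f_j^2}{2j+1}.
\end{equation}
In particular,
\begin{equation}\label{eq:poincare}
\cE(f)\ge2\Var(f),\qquad\text{and}\qquad
\cE(f)\ge6\Var(f)\quad\text{if $f$ is symmetric}.
\end{equation}

\section{The polynomial counterexamples}\label{sec:poly}

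To first order in $D=1-A$, the quantities $\rho$ and $3\tau/2$ agree. Their
comparison is governed by the quadratic form $\cE(D)-\frac12\int D^2$. To
control the higher order terms we use Berwald's inequality \cite{Be}: if $D$
is concave and nonnegative on $[0,1]$, then $\{(j+1)\int D^j\}^{1/j}$ is
nonincreasing in $j>0$.

\begin{lemma}\label{lem:criterion}
Let $A\in\cA$, $D=1-A$ and $N=\int D^2$.
\begin{enumerate}
\item[(i)] If $\cE(D)\ge N/2$, then $\rho(A)\le3\tau(A)/2$.
\item[(ii)] In all cases,
$\displaystyle\frac23\rho(A)-\tau(A)\ge\frac N2-\frac{\cE(D)}{(1-\max D)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $0\le D\le1/2$, we may expand \eqref{eq:energy} in powers of $D$:
\begin{equation}\label{eq:series}
\tau-\frac23\rho=\int\frac{pD'^2}{(1-D)^2}+\sum_{j\ge2}d_j\int D^j,\qquad
d_j=\frac2j-\frac{j+1}{2^{j-1}}.
\end{equation}
Here $d_2=-1/2$, $d_3=-1/3$, $d_4=-1/8$, and $0<d_j<2/5$ for $j\ge5$. Thus
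$\sum_{j\ge3}d_jD^j\le-D^3/3+2D^5/\{5(1-D)\}\le0$, which proves (ii).

For (i), put $e_j=\int pD^jD'^2$. The function $D$ is concave and vanishes at
$0$ and $1$, so $p|D'|\le D$. Integrating on its two monotone branches, we get
$\int_{\{D\le y\}}pD'^2\le y^2$ for $y\ge0$. Hence, for $j\ge1$,
\[
e_j=\int_0^\infty jy^{j-1}\Bigl(\int_{\{D>y\}}pD'^2\Bigr)\dd y
\ge\int_0^{\sqrt{e_0}}jy^{j-1}(e_0-y^2)\dd y=\frac{2e_0^{1+j/2}}{j+2}.
\]
The assumption $e_0\ge N/2$ and Berwald's inequality now yield
\[
2e_1\ge\frac{\sqrt2}3N^{3/2}\ge\frac{\sqrt3}4N^{3/2}\ge\frac13\int D^3,\qquad
3e_2\ge\frac38N^2\ge\frac9{40}N^2\ge\frac18\int D^4 .
\]
The first integral in \eqref{eq:series} is at least $e_0+2e_1+3e_2$, so it
outweighs the three negative terms.
\end{proof}

By Proposition~\ref{prop:GP}(i), a small multiple of any square is an
admissible second derivative. We can therefore look for a negative value of
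the quadratic form among squares, with no constraint left to check.

\begin{example}[Degree ten]
Take $h=2520\,\varepsilon\{x^2(2x^2-1)\}^2$ with $\varepsilon>0$. Both moments
in Proposition~\ref{prop:GP}(i) equal $92\varepsilon$. For
$\varepsilon\le1/92$ we obtain the Pickands function
\[
A=1-\varepsilon G,\qquad G=4-21x^6+45x^8-28x^{10},
\]
with $\max G=4$. Term by term integration gives
\begin{align*}
\int G^2&=16-\frac{48}{11}+\frac{441}{13}-\frac{1890}{15}+\frac{3201}{17}
-\frac{2520}{19}+\frac{784}{21}=\frac{1739752}{138567},\\
\cE(G)&=\int_0^1(1-x^2)(126x^5-360x^7+280x^9)^2\dd x\\
&=2\Bigl(\frac{15876}{143}-\frac{90720}{195}+\frac{200160}{255}
-\frac{201600}{323}+\frac{78400}{399}\Bigr)=\frac{851912}{138567}.
\end{align*}
Thus $2\cE(G)/\int G^2<0.98<(1-4\varepsilon)^2$ when $\varepsilon\le1/400$.
For these $\varepsilon$, Lemma~\ref{lem:criterion}(ii) shows that
$\rho(A)>3\tau(A)/2$. The choice $\varepsilon=1/400$ is \eqref{eq:counter}.
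\end{example}

\begin{theorem}[The critical degree]\label{thm:degree}
The inequality $\rho\le3\tau/2$ holds for all polynomial Pickands functions of
degree at most $m$ if and only if $m\le9$.
\end{theorem}

\begin{proof}
The example settles $m\ge10$. Let $A\in\cA$ with $D=1-A=\sum_{j=0}^9f_jP_j$.
From $D(0)=D(1)=0$ we get $f_0=-(f_2+f_4+f_6+f_8)$. Put
$w_j=(2j+1)/\{j(j+1)-1/2\}$ for $j\ge1$. Then
\[
w_2+w_4+w_6+w_8=\frac{10}{11}+\frac6{13}+\frac{26}{83}+\frac{34}{143}<2,
\]
and the Cauchy--Schwarz inequality gives $f_0^2\le2\sum_{j\ge1}f_j^2/w_j$. By
\eqref{eq:legendre},
\[
\cE(D)-\frac12\int D^2\ge\sum_{j\ge1}\frac{f_j^2}{w_j}-\frac{f_0^2}2\ge0,
\]
and Lemma~\ref{lem:criterion}(i) applies.
\end{proof}

Higher degrees make the excess larger relative to $\tau^2$. We will see in
Theorem~\ref{thm:ends} that the following sequence is asymptotically optimal.

\begin{proposition}\label{prop:sequence}
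Let $G_n=\sum_{j=1}^n(1-x^{2j})/j$ and
$\beta_n=\int G_n=\sum_{j=1}^n2/(2j+1)$. For small $\varepsilon>0$ the
polynomial $A=1-\varepsilon G_n$ belongs to $\cA$, and
\[
\liminf_{\varepsilon\downarrow0}\frac{\rho(A)-3\tau(A)/2}{\tau(A)^2}
\ge\frac3{16}-\frac3{4\beta_n}.
\]
\end{proposition}

\begin{proof}
The second derivative $h=8\varepsilon\sum_{j=1}^n(2j-1)x^{2j-2}$ is a sum of
squares, so Proposition~\ref{prop:GP}(i) applies for small $\varepsilon$. For
$0\le x<1$ we have $0\le-\partial_xG_n\le2x/(1-x^2)$. Consequently,
\[
\cE(G_n)=\int_0^1(1-x^2)(\partial_xG_n)^2\dd x
\le-2\int_0^1x\,\partial_xG_n\dd x=2\beta_n .
\]
Also $\int G_n^2\ge\beta_n^2$. Lemma~\ref{lem:criterion}(ii) gives
$\rho-3\tau/2\ge\varepsilon^2(3\beta_n^2/4-3\beta_n)+O(\varepsilon^3)$, while
$\tau=2\beta_n\varepsilon+O(\varepsilon^2)$ by \eqref{eq:energy}.
\end{proof}

\section{The characterization}\label{sec:char}

We look for the smallest $\tau$ compatible with a given $\rho$. In view of
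\eqref{eq:energy}, the Euler--Lagrange equation asks that $F'$ be proportional
to $R'(v)$ wherever $A>V$. We first construct solutions of this equation and
then prove directly that they are global minimizers.

\subsection{The extremal functions}

Fix $a\in[0,1/2)$. Let $\cX_a$ be the set of continuous nondecreasing
functions $v$ on $[0,1/2]$ such that $v(t)\le-\log(1-t)$, with equality on
$[0,a]$. Write $\osc f=\max f-\min f$. All members of $\cX_a$ vanish at $0$,
so $\osc(v-\tilde v)$ is a complete metric on $\cX_a$, equivalent to the
uniform one. For $v\in\cX_a$ and $0\le t\le1/2$, set
\begin{equation}\label{eq:T}
\Phi_v(t)=\frac{\int_a^{t\vee a}R'(v)}{2\int_a^{1/2}R'(v)},\qquad
T_av(t)=\int_0^t\frac{w-\Phi_v(w)}{p(w)}\dd w .
\end{equation}

\begin{lemma}\label{lem:contraction}
The map $T_a$ is a contraction of $\cX_a$, with ratio at most
$(\log2)/2<0.35$.
\end{lemma}

\begin{proof}
The function $R'(v)$ is positive and nondecreasing. Hence $\Phi_v$ is convex,
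with $\Phi_v(0)=0$ and $\Phi_v(1/2)=1/2$, and so
\begin{equation}\label{eq:Phi}
0\le\Phi_v(t)\le t .
\end{equation}
It follows that $0\le(T_av)'\le1/(1-t)$, the upper bound being attained on
$(0,a)$. Thus $T_av\in\cX_a$.

Let $v,\tilde v\in\cX_a$ and $\delta=\log R'(\tilde v)-\log R'(v)$. By
\eqref{eq:R}, $\delta$ equals $\tilde v-v$ times a factor in $[0,1/2]$. Since
$\tilde v-v$ takes the value $0$, we have
$\osc\delta\le\frac12\osc(\tilde v-v)$. For $\theta\in[0,1]$, let $\pi_\theta$
be the probability measure on $[a,1/2]$ with density proportional to
$R'(v)^{1-\theta}R'(\tilde v)^\theta$. This density is nondecreasing, so
$\pi_\theta([0,t])\le2t$. The derivative of $\pi_\theta([0,t])$ in $\theta$ is
the covariance, under $\pi_\theta$, of $\delta$ and the indicator of $[0,t]$.
Its modulus is therefore at most $2t\osc\delta$. This gives
$|\Phi_{\tilde v}(t)-\Phi_v(t)|\le t\osc\delta$, and
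\[
\osc(T_a\tilde v-T_av)\le\osc\delta\int_0^{1/2}\frac{\mathrm{d}t}{1-t}
\le\frac{\log2}2\osc(\tilde v-v).\qedhere
\]
\end{proof}

Let $v_a$ be the fixed point of $T_a$, extended symmetrically to $[0,1]$, and
define
\[
A_a=e^{-v_a}\quad(0\le a<1/2),\qquad A_{1/2}=V .
\]
The zero function is fixed by $T_0$, so $A_0=1$. For $a<1/2$, the function $F$
associated with $A_a$ equals $\Phi_{v_a}$ on $[0,1/2]$ and satisfies
$F(1-t)=1-F(t)$. It is therefore Lipschitz on $[0,1]$, and for some $c_a>0$,
\begin{equation}\label{eq:EL}
F'=c_aR'(v_a)\ \text{ on }(a,1-a),\qquad
F'=0\ \text{ outside }[a,1-a].
\end{equation}
In other words, for $0<a<1/2$ the function $A=A_a$ is continuously
differentiable, coincides with $V$ exactly on the complement of $(a,1-a)$, and
solves
\begin{equation}\label{eq:ODE}
\Bigl\{t(1-t)\frac{A'}{A}\Bigr\}'=\frac{24c_aA}{(1+A)^3}-1,\qquad a<t<1-a .
\end{equation}
Convexity was not imposed in this construction, so the sign of $h=A_a''$
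remains to be checked.

\begin{lemma}\label{lem:convex}
We have $A_a\in\cA$ for all $a\in[0,1/2]$, and $a\mapsto A_a$ is continuous in
the uniform norm.
\end{lemma}

\begin{proof}
Let $0<a<1/2$. By construction $V\le A_a\le1$, and $A_a$ is smooth on
$(a,1/2)$. On this interval, differentiating $F=t+pA_a'/A_a$ gives
\[
K:=\frac{p^2h}{A_a}=pF'-F(1-F).
\]
From \eqref{eq:EL} we get $pF''=k(v_a)(t-F)F'$. Therefore, by \eqref{eq:Phi},
\[
K'=-\{2-k(v_a)\}(t-F)F'\le0 .
\]
Since $F$ is convex on $[a,1/2]$, we have $F'(1/2)\ge1/(1-2a)>1$. So
$K(1/2)=\{F'(1/2)-1\}/4>0$, and $h>0$ on $(a,1/2)$. As $A_a$ is symmetric,
continuously differentiable and affine on $[0,a]$, it is convex.

Suppose $a_n\to a<1/2$. The functions $v_{a_n}$ are $2$-Lipschitz, and any
uniform limit of a subsequence, restricted to $[0,1/2]$, lies in $\cX_a$. By
\eqref{eq:Phi} and dominated convergence this limit is fixed by $T_a$, so it
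is $v_a$. Continuity at $a=1/2$ follows from $V\le A_a\le V\vee(1-a)$.
\end{proof}

\subsection{A comparison theorem}

The constraint on $\rho$ becomes linear if $R(v)$ is taken as the unknown.
Changes of this kind, which keep a Dirichlet integral convex, are familiar
from Benguria \textit{et al.}~\cite{BBL}. In our case the term $2\bar v$ turns
concave, but along a level set of $\rho$ this loss is absorbed by
\eqref{eq:poincare}.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $a\in[0,1/2]$ and $A\in\cL$. If $\rho(A)=\rho(A_a)$, then
\[
\tau(A)\ge\tau(A_a)+\frac12\int(A-A_a)^2 .
\]
\end{theorem}

\begin{proof}
If $a=0$ or $a=1/2$, the hypothesis forces $A=A_a$. Let $0<a<1/2$,
$v=-\log A$ and $\eta=R(v)-R(v_a)$. Then $\int\eta=0$. Outside $(a,1-a)$ we
have $A\ge V=A_a$, and hence $\eta\le0$. For $\theta\in[0,1]$, define the
Lipschitz function $u=u_\theta$ by
\[
R(u)=R(v_a)+\theta\eta,
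\]
and put $\varphi(\theta)=\cE(u)+2\bar u$. Then $\varphi$ is smooth,
$\varphi(0)=\tau(A_a)$ and $\varphi(1)=\tau(A)$. Below, $R'$, $k$ and $k'$ are
evaluated at $u$, and all other primes on functions of $t$ denote derivatives
in $t$. We have
\[
y:=\partial_\theta u=\eta/R',\qquad\partial_\theta y=-ky^2 .
\]

\textit{First derivative.} At $\theta=0$ we have $pu'=t-F$, which vanishes at
both endpoints. Integration by parts and \eqref{eq:EL} give
\[
\varphi'(0)=2\int\{(t-F)y'+y\}=2\int F'y=2c_a\int_a^{1-a}\eta\ge0 .
\]

\textit{Second derivative.} For every $\theta$,
\begin{align*}
\tfrac12\varphi''(\theta)
&=\int p\,(y'^2-2ku'yy'-k'u'^2y^2)-\int ky^2\\
&=\int p\,(y'-ku'y)^2-\int p\,(k'+k^2)u'^2y^2-\int ky^2 .
\end{align*}
Put $\zeta=y/R'$, so that $y'-ku'y=R'\zeta'$. Using $k'+k^2<0$, $k\le1/2$,
$R'\ge3$ and \eqref{eq:poincare}, we find
\[
\tfrac12\varphi''(\theta)\ge9\,\cE(\zeta)-\tfrac12\int y^2
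\ge18\Var(\zeta)-\tfrac12\int y^2 .
\]
Now $\int R'^2\zeta=\int\eta=0$, and therefore
\[
\int y^2=\int R'^2\zeta^2\le\int R'^2(\zeta-\bar\zeta)^2
\le(32/9)^2\Var(\zeta).
\]
Moreover, $|y|\ge(27/32)|v-v_a|\ge(27/32)|A-A_a|$ by \eqref{eq:R}. Since
$(27/32)^2>2/3$, we conclude that
\[
\tfrac12\varphi''(\theta)\ge\Bigl\{2\Bigl(\frac{27}{32}\Bigr)^2-\frac12\Bigr\}
\int y^2\ge\frac12\int(A-A_a)^2 .
\]
Taylor's formula for $\varphi$ completes the proof.
\end{proof}

\subsection{The region}

For the lower boundary we need the inequality of Mroz and Trutschnig with a
remainder. The argument below is a continuous version of their induction over
the vertices of a polygon \cite{MT}, written with the moments
\eqref{eq:moments}.

\begin{lemma}\label{lem:lower}
For $A\in\cA$,
\[
\rho(A)\ge\frac{3\tau(A)}{2+\tau(A)}+6\int\frac{M_0M_1}{(1+A)^2}.
\]
\end{lemma}

\begin{proof}
Let $S(t)=\int_0^t(1-M_0)M_1/A^2$, so that $S(1)=\tau$ by \eqref{eq:other}.
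Since $A'=M_0-M_1$, we have $(S-1/A)'=M_0(1-M_1)/A^2\ge0$. Hence
$2+S\ge(1+A)/A$, and
\[
\frac{3\tau}{2+\tau}=\int\frac{6S'}{(2+S)^2}\le6\int\frac{(1-M_0)M_1}{(1+A)^2}.
\]
It remains to use the formula for $\rho$ in \eqref{eq:other}.
\end{proof}

\begin{theorem}[Characterization]\label{thm:main}
The maps $a\mapsto\tau(A_a)$ and $a\mapsto\rho(A_a)$ are increasing
homeomorphisms from $[0,1/2]$ onto $[0,1]$. Define $U$ on $[0,1]$ by
$U\{\tau(A_a)\}=\rho(A_a)$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{eq:region}
\Omega=\Bigl\{(\tau,\rho):0\le\tau\le1,\ \
\frac{3\tau}{2+\tau}\le\rho\le U(\tau)\Bigr\}.
\end{equation}
\item[(ii)] The inequality $\rho(A)\le U\{\tau(A)\}$ holds for every $A\in\cL$
with $\tau(A)\le1$. Equality holds if and only if $A=A_a$ for some $a$.
\item[(iii)] The pairs attained by polynomial Pickands functions are $(0,0)$
and those with $3\tau/(2+\tau)<\rho<U(\tau)$. All of them are attained in the
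Bernstein submodel.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:convex} both maps are continuous, and they send $0$ to $0$
and $1/2$ to $1$. If $\rho(A_a)=\rho(A_b)$, then
Theorem~\ref{thm:comparison}, applied in both directions, gives $A_a=A_b$ and
so $a=b$. Thus $a\mapsto\rho(A_a)$ is strictly increasing. Given $a<b$, choose
$s\in[0,1)$ such that $e^{-sv_b}\in\cL$ has the same $\rho$ as $A_a$, where
$v_b=-\log A_b$. Then
\[
\tau(A_a)\le\tau(e^{-sv_b})=s^2\cE(v_b)+2s\bar v_b<\tau(A_b).
\]
This proves the first assertion, and shows that $U$ is strictly increasing.

For $A\in\cL$, choose $a$ with $\rho(A_a)=\rho(A)$. Then
$\tau(A)\ge\tau(A_a)$, with equality only if $A=A_a$. This gives (ii).
Together with Lemma~\ref{lem:lower}, it shows that $\Omega$ is contained in
the right-hand side of \eqref{eq:region}. The upper curve is attained by the
functions $A_a$. The lower curve is attained by $1-s(1-V)$, $0\le s\le1$, for
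which $\tau=s/(2-s)$ and $\rho=3s/(4-s)$.

A nonconstant polynomial $A\in\cA$ is none of the $A_a$, so it misses the
upper curve. Its second derivative is a nonzero nonnegative polynomial, so
$M_0M_1>0$ on $(0,1)$ by \eqref{eq:moments}. By Lemma~\ref{lem:lower} it also
misses the lower curve.

Finally, suppose that $3\tau_0/(2+\tau_0)<\rho_0<U(\tau_0)$. The two boundary
families contain functions $A^-$ and $A^+$ with $\rho(A^\pm)=\rho_0<1$ and
$\tau(A^-)<\tau_0<\tau(A^+)$. For $\theta,s\in[0,1]$, consider
\[
Q_{m,\theta,s}=B_m\bigl((1-s)\{(1-\theta)A^-+\theta A^+\}+sV\bigr).
\]
Proposition~\ref{prop:GP}(ii) and the convexity of $\rho$ give
$\rho(Q_{m,\theta,0})\le\rho_0$. For large $m$ we also have
$\rho(Q_{m,\theta,1})=\rho\{B_m(V)\}>\rho_0$. Since
$Q_{m,\theta,1}\le Q_{m,\theta,0}$, the value $\rho(Q_{m,\theta,s})$ is then
strictly increasing in $s$. It equals $\rho_0$ at a unique $s=s_m(\theta)$,
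which is continuous in $\theta$.

Any limit point $s$ of $s_m(0)$ satisfies $\rho\{(1-s)A^-+sV\}=\rho_0$, so
$s_m(0)\to0$. Likewise $s_m(1)\to0$. For large $m$, the continuous function
$\theta\mapsto\tau(Q_{m,\theta,s_m(\theta)})$ therefore starts below $\tau_0$
and ends above it. So $(\tau_0,\rho_0)$ is attained in the Bernstein submodel,
which completes (i) and (iii).
\end{proof}

\begin{remark}
The boundary can be computed by quadratures alone. Start from $-\log(1-t)$ and
iterate \eqref{eq:T}. After $n$ steps, the uniform distance to $v_a$ is at
most $0.35^n\log2$, whatever the value of $a$.
\end{remark}

\section{On the quality of the Hutchinson--Lai bounds}\label{sec:quality}

We first give an elementary majorant of $U$ and the behaviour of $U$ at
independence and at complete dependence. For $A=A_a$, let $I=\int\log(A/V)$.
Since $\{\log(A/V)\}'=F/p$ on $(0,1/2)$, symmetry and
Proposition~\ref{prop:id} give
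\begin{equation}\label{eq:I}
I=\int_0^{1/2}\frac{xF}p\dd t,\qquad
1-\tau=2\int_0^{1/2}\frac{F(1-F)}p\dd t,\qquad
1-\rho=\int\{R(-\log V)-R(v)\}.
\end{equation}

\begin{theorem}[The two ends]\label{thm:ends}
For $0\le\tau\le1$,
\begin{equation}\label{eq:explicit}
U(\tau)\le\frac{12}{(1+e^{-\tau/2})^2}-3\le\frac32\tau+\frac3{16}\tau^2 .
\end{equation}
Moreover,
\[
U(\tau)=\frac32\tau+\frac3{16}\tau^2+o(\tau^2)\quad(\tau\to0),\qquad
1-U(\tau)\sim\frac43(1-\tau)^2\quad(\tau\to1).
\]
\end{theorem}

\begin{proof}
Let $A\in\cA$ and expand $R$ about $\bar v$. By \eqref{eq:taylor},
\eqref{eq:poincare} and $R'\ge3$,
\[
\rho\le R(\bar v)+\tfrac34\Var(v)\le R(\bar v)+\tfrac38\cE(v)
\le R\{\bar v+\cE(v)/2\}=R(\tau/2).
\]
Here $\tau/2\le1/2<\log2$ lies in the domain of $R$. With \eqref{eq:taylor},
this proves \eqref{eq:explicit}.

For fixed $n$, the values $\tau(1-\varepsilon G_n)$ cover a right
neighbourhood of $0$. As $\beta_n\to\infty$,
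Proposition~\ref{prop:sequence} gives the matching lower bound at $0$.

Now let $A=A_a$ and $\lambda=1-2a\to0$. Uniformly on $(a,1-a)$, we have
$p\to1/4$, and both $v$ and $-\log V$ tend to $\log2$, where $R'=32/9$. By
\eqref{eq:T}, $F=\{1+o(1)\}(1-x/\lambda)/2$ uniformly for $0\le x\le\lambda$,
and $F=0$ for $x\ge\lambda$. Then \eqref{eq:I} yields
\[
I\sim\lambda^2/6,\qquad1-\tau\sim2\lambda/3,\qquad
1-\rho\sim32I/9\sim16\lambda^2/27,
\]
and the last assertion follows.
\end{proof}

We can now say exactly what survives of the upper bound in \eqref{eq:HL}.

\begin{theorem}[The threshold]\label{thm:HL}\leavevmode
\begin{enumerate}
\item[(i)] We have $U(\tau)<2\tau-\tau^2$ for $0<\tau<1$.
\item[(ii)] There is a number $\tau_*\in(0.07,0.14)$ such that
$U(\tau)>3\tau/2$ for $0<\tau<\tau_*$ and $U(\tau)<3\tau/2$ for
$\tau_*<\tau\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\tau\le2/5$ this follows from \eqref{eq:explicit}. Let $A=A_a$ have
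$2/5<\tau<1$, and put $\lambda=4(1-\tau)/3<4/5$. Since $F\ge0$, we have
$F(1-F)\le xF/\lambda+(1-x/\lambda)_+^2/4$. Inserting this in \eqref{eq:I}
gives
\[
1-\tau\le\frac{2I}\lambda+\lambda J(\lambda),\qquad
J(\lambda)=\int_0^1\frac{(1-y)^2}{1-\lambda^2y^2}\dd y .
\]
The function $J$ is convex in $\lambda^2$, with $J(0)=1/3$ and
$J(1)=2\log2-1<0.39$. Hence
\[
J(\lambda)<\frac13+\frac{16}{25}\Bigl(0.39-\frac13\Bigr)<\frac38,
\]
that is, $\lambda J(\lambda)<(1-\tau)/2$. It follows that
$I>\lambda(1-\tau)/4=(1-\tau)^2/3$. Finally $1-\rho\ge3I$, because $R'\ge3$.

(ii) Suppose that $\tau_0>0$ and $U(\tau_0)\ge3\tau_0/2$. Let $e^{-v}$ be the
extremal function at $\tau_0$. For $0<s\le1$, Taylor's formula gives
\[
\frac{\rho(e^{-sv})-3\tau(e^{-sv})/2}{s^2}
=\int v^2\Bigl\{\int_0^1(1-\theta)R''(\theta sv)\dd\theta\Bigr\}
-\frac32\cE(v).
\]
The right-hand side is nonnegative at $s=1$, and it is strictly decreasing in
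$s$ because $R'''<0$. As $s$ runs through $(0,1)$, $\tau(e^{-sv})$ runs
through $(0,\tau_0)$. By Theorem~\ref{thm:main}(ii), $U(\tau)>3\tau/2$ on
$(0,\tau_0)$. Such values $\tau_0$ exist by Theorem~\ref{thm:degree}, and we
let $\tau_*$ be the largest one. Its numerical bounds are proved in the
Appendix.
\end{proof}

\section{Concluding remarks and comments}\label{sec:conclusion}

\subsection*{The role of the endpoints}

The inequality $\rho\le3\tau/2$ fails because the weight $p$ vanishes at $0$
and $1$. A concave function $D$ can then be almost constant and still return
to zero at the endpoints, at an arbitrarily small cost in $\cE(D)$ relative to
$\int D^2$. The slope condition $|D'|\le1$ allows this only when $D$ is small.
This is why the failure is confined to $\tau<\tau_*$. On $(\tau_*,1)$,
Theorem~\ref{thm:HL} confirms the conjecture of \cite{MT} that the upper bound
in \eqref{eq:HL} is not sharp. The expansion at $0$ also shows that $U$ is not
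concave. Maximizing linear combinations of $\rho$ and $\tau$ would therefore
miss part of the boundary.

\subsection*{Squares and Bernstein coefficients}

The second derivative of \eqref{eq:counter} has zeros in $(0,1)$. By the gap
theorem of Guillotte and Perron~\cite{GP}, this polynomial is not a Bernstein
approximation of any Pickands function. Nevertheless,
Theorem~\ref{thm:main}(iii) shows that the pair $(\tau,\rho)$ cannot separate
the two polynomial models when the degree is unrestricted. We have not
determined the first order $m$ at which some $B_m(A)$ violates
$\rho\le3\tau/2$. We also know of no closed form for the solutions of
\eqref{eq:ODE}, so our description of $U$ is parametric.

\section*{Appendix}

\begin{proof}[Proof of the bounds on $\tau_*$ in Theorem~\ref{thm:HL}]
Let $b=1/100$ and
\[
\Lambda=\int_b^{1/2}\frac{x^2}p\dd t=\log99-1.96=2.6351\ldots
\]
For a symmetric Lipschitz function $v$ with $v(0)=0$, integration by parts
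gives $\bar v=\int_0^{1/2}xv'\dd t$.

\textit{Lower bound.} Take the symmetric $v$ with $v(0)=0$, $v'=1/(1-t)$ on
$(0,b)$, and $v'=x/(98p)$ on $(b,1/2)$. Then $0\le v'\le1/(1-t)$ on $(0,1/2)$,
so $e^{-v}\in\cL$. We compute
\begin{align*}
\bar v&=2b+\log(1-b)+\Lambda/98\in(0.0368,0.0369),\\
\cE(v)&=2\{-b-\log(1-b)+\Lambda/98^2\}<0.00065 .
\end{align*}
By Jensen's inequality and \eqref{eq:taylor},
\[
\tfrac23\rho\ge\tfrac23R(\bar v)\ge2\bar v+\tfrac12\bar v^2-\tfrac13\bar v^3
>2\bar v+0.00066>\tau .
\]
Since $0.07<\tau<1$, Theorem~\ref{thm:main}(ii) gives $\tau_*>0.07$.

\textit{Upper bound.} Let $e^{-v}$ be the extremal function at $\tau_*$. From
$\rho\ge3\tau/2$, \eqref{eq:taylor} and the symmetric case of
\eqref{eq:poincare}, we get
\[
\cE(v)\le\tfrac12\int v^2\le\tfrac12\bar v^2+\tfrac1{12}\cE(v).
\]
Thus $\cE(v)\le6\bar v^2/11$. On $(0,b)$ we have $xv'\le x/(1-t)\le1$. On
$(b,1/2)$ we use the Cauchy--Schwarz inequality. This gives
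\[
\bar v\le b+\{\Lambda\,\cE(v)/2\}^{1/2}\le b+(3\Lambda/11)^{1/2}\,\bar v
\le b+0.85\,\bar v .
\]
Hence $\bar v\le1/15$, and $\tau_*\le2\bar v+6\bar v^2/11<0.14$.
\end{proof}

\end{document}
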